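\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}
\newtheorem{ques}[thm]{Question}

\newcommand{\Gin}{G^{\mathrm{in}}}
\newcommand{\Gout}{G^{\mathrm{out}}}

\title{Normal Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which discrete graphical models have a normal marginal semigroup, for every graph and all table sizes in which no variable has exactly three levels. The normal models are those built from three basic families by three operations. As a consequence, normality can be decided in time polynomial in the size of the margins.
\end{abstract}

\maketitle

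\section{Introduction}

A large contingency table is seldom analyzed or published in full. One works instead with a list of its margins. A basic problem, both in exact testing \cite{DS} and in disclosure limitation, is to decide whether a proposed list of margins comes from a table of counts.

To be precise, let $V$ be a finite set of variables, where $v\in V$ has $r_v\ge2$ levels, and let $\Delta$ be a simplicial complex on $V$. The $\Delta$-margins of nonnegative real tables form a cone $\mathcal C_\Delta$, and those of nonnegative integer tables form a semigroup $\mathcal S_\Delta$. The model is \emph{normal} if every integer point of $\mathcal C_\Delta$ lies in $\mathcal S_\Delta$. For a normal model the problem above is a linear program. Sullivant \cite{Sul} asked the following.

\begin{ques}\label{ques:normal}
Which pairs $(\Delta,r)$ give a normal model?
\end{ques}

He showed that if $\Delta$ is a graph and all variables are binary, then the model is normal exactly when the graph has no $K_4$ minor. The answer is also known for boundaries of simplices \cite{BHIKS,OH} and for certain four-cycles \cite{RS}. Bernstein and Sullivant \cite{BSn} settled the binary models with a facet missing only one vertex and, by computer, the binary models on at most six vertices. The models with the much stronger property of unimodularity are classified in \cite{BO,BSu}.

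This paper treats the \emph{graphical models}, in which $\Delta$ is the complex of all cliques of a graph $G$. These are the hierarchical models described by conditional independence, and their margins can have any order. We call $G$ normal if its graphical model is normal, the numbers $r_v$ being part of the data.

Two reductions are known \cite{BSn,Sul}. A graph obtained by gluing two graphs along a clique, possibly empty, is normal if and only if both pieces are. Deleting a \emph{universal} vertex, one adjacent to all others, does not affect normality. So it suffices to consider \emph{atoms}, the nonempty graphs with no clique cutset, and to assume that no vertex is universal.

We need a third reduction. The \emph{weight} $\omega(X)$ of a set of vertices counts binary vertices once and all others twice. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. An \emph{ear} is a set $A\subseteq V$ with $\omega(A)\ge2$ and $\omega(V\setminus A)\ge4$, together with nonadjacent binary vertices $a,b\notin A$ and a clique $C$ complete to $A\cup\{a,b\}$, such that all neighbors of $A$ outside $A$ lie in $\{a,b\}\cup C$. An ear gives two graphs of smaller weight:
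\begin{itemize}
\item $\Gout$ is $G-A$ with a new binary vertex adjacent to $\{a,b\}\cup C$;
\item $\Gin$ is $G[A\cup\{a,b\}]$ with a new binary vertex adjacent to $a$ and $b$.
\end{itemize}

For a chordal graph $\Gamma$, let $L_\Gamma$ be the real vector space spanned by the margins of tables on its maximal cliques. Call $\Gamma$ \emph{roundable} if each vector of $L_\Gamma$ can be turned into an integer vector of $L_\Gamma$ by replacing every entry by its floor or its ceiling. This is the controlled rounding property of statistical tables \cite{Bach}. It holds exactly when $L_\Gamma$ is the kernel of a totally unimodular matrix. A graph is \emph{basic} if it is one of the following.
\begin{enumerate}
\item[(B1)] A \emph{ring}: its maximal cliques can be ordered cyclically so that those containing any given vertex are consecutive, and some two consecutive cliques meet in a single vertex, which is binary.
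\item[(B2)] The binary graph $R_8$, formed by a four-cycle $1234$ and vertices $w_1,\dots,w_4$, where the neighbors of $w_i$ are $i-1,i,i+1$ modulo $4$.
\item[(B3)] The \emph{suspension} of a roundable chordal graph $\Gamma$, obtained by adding two nonadjacent binary vertices complete to $\Gamma$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $G$ be an atom with no universal vertex, and suppose that $r_v\ne3$ for all $v$.
\begin{enumerate}
\item For any ear of $G$, the graph $G$ is normal if and only if $\Gout$ and $\Gin$ are normal.
\item If $G$ has no ear, then $G$ is normal if and only if it is basic.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:poly}
Normality of a graphical model with no ternary variable can be decided in time polynomial in the number of entries of its margins.
\end{cor}

In particular, Question \ref{ques:normal} is answered for all binary graphical models. Section 2 gives the proof, which uses no computer calculation. A few small nonnormal complexes restrict how a connected set can attach to an induced cycle, and these restrictions determine the global shape of the graph. Section 3 shows that the hypothesis $r_v\neq 3$ cannot be dropped, and lists what remains open.

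\section{The Proof}

We first show that basic graphs are normal and establish the properties of ears. Then we exhibit the nonnormal complexes and use them to prove that the list of basic graphs is complete.

Variable $v$ takes values $x_v\in\{0,\dots,r_v-1\}$, and $r_v\ne3$ throughout this section. Tables are nonnegative. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[v]=N(v)\cup\{v\}$. A \emph{cycle} always means an induced cycle of length at least four. In an atom, each nonuniversal vertex $v$ lies on a cycle, because a component of $G-N[v]$ has two nonadjacent neighbors.

Two standard facts will be used freely. First, tables on two sets of variables that agree on the intersection are margins of one table on the union, which can be taken integral if both are. Second, normality of a complex is preserved by deleting a vertex, contracting an edge, or lowering some $r_v$ \cite[Lemma 2.1]{Sul}, \cite{BSn}. We call the resulting complexes \emph{minors}. When disjoint connected sets of $G$ are contracted, some of them form a face exactly when one clique of $G$ meets them all. Thus a minor need not be a clique complex. In describing a minor we delete all vertices not mentioned.

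\subsection*{Basic graphs}

\begin{lemma}\label{lem:ring}
Rings and $R_8$ are normal.
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_m$ be sets of variables such that each variable occurs in consecutive sets, and put $J_0=J_{m+1}=\emptyset$. Form a layered network whose nodes are the cells of the sets $J_i\cap J_{i+1}$ and whose arcs are the cells of the sets $J_i$, each arc joining its two restrictions. The margins of real (integer) tables on the $J_i$ are exactly the nonnegative real (integer) flows in this network.

Order the maximal cliques of a ring as $K_1,\dots,K_m$ with $K_m\cap K_1=\{v\}$ and $v$ binary, and take $J_i=K_i\setminus\{v\}$. A real table with integer margins gives an integer flow $F$, and its slice $x_v=1$ gives a flow $f$ with $0\le f\le F$. The flow $f$ is integral on layer $i$ whenever $v\in K_i$. Round $f$ to an integer flow $f'$, moving each value to its floor or ceiling. Integer tables with flows $f'$ and $F-f'$ are the two slices of an integer table with the required margins.

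Now take a real table on $R_8$ with integer margins. The four-cycle is a ring, so some integer table $u_0$ on $\{1,2,3,4\}$ has the right edge margins. Expanding in the characters of $\{0,1\}^4$ shows that the real arrays with these edge margins are
\[
u_0(x)+(-1)^{x_1+x_2+x_3+x_4}\bigl(g(x_1,x_3)-h(x_2,x_4)\bigr),
\]
with $g$ and $h$ arbitrary (compare \cite{BSu}). Fix $i$ and a value of $x_i$. The $2\times2$ tables on $\{i-1,i+1\}$ that extend to $w_i$ with the given margins are the sums of two $2\times2$ tables with prescribed integer row and column sums. They form a segment with integer ends, and its integer points have integer extensions. The position on this segment is an integer plus a difference of two values of $g$, or of two values of $h$.

Thus nonnegativity and extendability are expressed by integer bounds on differences among the eight values of $g$ and $h$. Replacing all eight values by their floors preserves these bounds.
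\end{proof}

\begin{lemma}\label{lem:susp}
For a chordal graph $\Gamma$ the following are equivalent: its suspension is normal; $\Gamma$ is roundable; $L_\Gamma$ is the kernel of a totally unimodular matrix.
\end{lemma}

\begin{proof}
The kernel of a totally unimodular matrix meets every integer box in an integral polytope \cite{Sch}, so its vectors can be rounded. Conversely, let $\Gamma$ be roundable. Scale a nonzero vector of minimal support in $L_\Gamma$ so that its largest absolute entry is $1$. Its rounding is a nonzero $\{0,\pm1\}$-vector with no larger support, hence a multiple of it. So $L_\Gamma$ is regular in the sense of Tutte, which means that it is the kernel of a totally unimodular matrix \cite{Tut}.

Let $a,b$ be the added vertices. By gluing along a clique tree, every nonnegative real (integer) vector of $L_\Gamma$ is the vector of margins of a real (integer) table. So we may replace a table on the suspension by the margins $y_{00},y_{01},y_{10},y_{11}\in L_\Gamma$ of its four $(x_a,x_b)$-slices. The tables with the same margins correspond to the nonnegative quadruples
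\begin{equation}\label{eq:quad}
(y_{00}+z,\ y_{01}-z,\ y_{10}-z,\ y_{11}+z),\qquad z\in L_\Gamma.
\end{equation}
If the margins are integral and $y_{00}+z$ is a rounding of $y_{00}$, then all four vectors in \eqref{eq:quad} are roundings, hence nonnegative and integral. So roundability implies normality.

For the converse, call a cell of a maximal clique even or odd according to the sum of its coordinates. Given a cell $\xi$ of a maximal clique $K$, root a clique tree at $K$. Every other maximal clique introduces a new variable, so $\xi$ extends to a cell of the full table whose restrictions to all other maximal cliques are odd. Let $e_\xi\in L_\Gamma$ be the margins of this one cell. For $y\in L_\Gamma$ and a large integer $M$, put
\[
y^{\mathrm{ev}}=y-\sum_{\xi\text{ even}}\lfloor y(\xi)\rfloor e_\xi+M\sum_{\xi\text{ odd}}e_\xi .
\]
This vector is nonnegative, differs from $y$ by an integer vector, and equals $y-\lfloor y\rfloor$ on even cells. Define $y^{\mathrm{od}}$ with the parities exchanged. The quadruple $(y^{\mathrm{ev}},(-y)^{\mathrm{ev}},(-y)^{\mathrm{od}},y^{\mathrm{od}})$ has integer margins. If the suspension is normal, some $z$ makes \eqref{eq:quad} nonnegative and integral. Then $y+z$ is integral and $\lfloor y\rfloor\le y+z\le\lceil y\rceil$.
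\end{proof}

\subsection*{Ears}

For an ear $A$ we put $S=\{a,b\}\cup C$ and $B=V\setminus(A\cup S)$.

\begin{lemma}\label{lem:ear}
Let $A$ be an ear of an atom $G$ with no universal vertex. Then $B\neq\emptyset$, each component of $A$ or $B$ has both $a$ and $b$ as neighbors, and $\Gout$ and $\Gin$ are atoms and are minors of $G$.
\end{lemma}

\begin{proof}
If $B$ were empty, then $C$ would be a nonempty set of universal vertices. A component missing $a$ or $b$ would be cut off by a clique. So there are induced $a$--$b$ paths through $A$ and through $B$. Contracting the interior of the first gives $\Gout$. Contracting that of the second and deleting $C$ gives $\Gin$.

Let $K$ be a clique in one of these two graphs. There are two $a$--$b$ paths with anticomplete interiors, and $K$ misses one of the interiors. It follows that the new vertex and the vertices of $S$ that remain after deleting $K$ lie in one component. Any other component would be cut off in $G$ by the clique $K\cap V$, or by $(K\cap V)\cup C$ in the case of $\Gin$.
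\end{proof}

A \emph{handle} is a binary vertex $w$ with exactly two neighbors $a,b$, which are binary and nonadjacent. Fix integer margins for $G-w$ in the marginal cone. Over the real tables with these margins, the count of $x_a=x_b=1$ ranges over an interval. We call $w$ \emph{integral} if this interval always has integer ends. The use of such intervals goes back to the edge deletion argument of \cite{Sul}.

\begin{lemma}\label{lem:replace}
Suppose that the new vertex of $\Gin$ is an integral handle, and let $w_A$ be the new vertex of $\Gout$. Given integer margins in the marginal cone of $G[A\cup S]$, there are integer margins for $\Gout[S\cup\{w_A\}]$ such that the same real tables on $S$ extend to both systems of margins.
\end{lemma}

\begin{proof}
We can work separately in each cell of $C$. There the extendable tables on $\{a,b\}$ are
\[
\begin{pmatrix}\alpha+t&\beta+m-t\\ \gamma+m-t&\delta+t\end{pmatrix},\qquad 0\le t\le m,
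\]
for some nonnegative integers $\alpha,\beta,\gamma,\delta,m$. Give the two slices of $w_A$ the row and column sums of
$\left(\begin{smallmatrix}\alpha&\beta+m\\ m&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&0\\ \gamma&\delta\end{smallmatrix}\right)$.
\end{proof}

Call an atom \emph{irreducible} if it has no universal vertex and no ear. We will prove the following statement by induction on $k$:
\begin{equation}\tag{$*_k$}
\text{every normal irreducible graph of weight at most $k$ is basic.}
\end{equation}

\begin{lemma}\label{lem:handle}
Assume $(*_k)$. Let $w$ be a handle of a normal atom $G$ of weight at most $k$. Then $w$ is integral, and every vertex lies on a cycle through $w$.
\end{lemma}

\begin{proof}
We use induction on the weight. Let $p,q$ be the neighbors of $w$. Note that $G$ has no universal vertex and that $R_8$ has no handle.

Suppose that $G$ is a ring. Removing the consecutive cliques $\{p,w\}$ and $\{w,q\}$ leaves a sequence of cliques as in the proof of Lemma \ref{lem:ring}, with $p$ in the first and $q$ in the last. So $G-w$ is chordal, and all cycles pass through $w$. The possible slices $x_p=1$ give the flows $0\le f\le F$ with a prescribed integral first layer. The count of $x_p=x_q=1$ is a sum of arc values, so its extremes are integers.

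Suppose that $G$ is of type (B3). If $w$ is one of the two added vertices, then $G$ is a four-cycle, which is a ring. Otherwise $p,q$ are the added vertices and $w$ is isolated in $\Gamma$, so every vertex lies on a four-cycle through $w$. By Lemma \ref{lem:susp}, applied to $G-w$, the possible vectors $y_{11}$ form an integral polytope. Hence $w$ is integral.

In the remaining case $G$ has an ear, and we can choose it with $w\in B$, as follows. We have $w\notin C$, because vertices of $C$ have at least three neighbors. If $w\in A$, then $C=\emptyset$ since $p$ and $q$ are nonadjacent, and we exchange $A$ and $B$. If $w=a$, then again $C=\emptyset$, and we may assume $p\in A$, $q\in B$ and $\omega(A)\ge\omega(B)$. Since $G$ is an atom, neither $p$ nor $q$ is adjacent to $b$. If $\omega(A)\ge3$, use the ear $A\setminus\{p\}$ with ends $p,b$. Otherwise $G$ is a six-cycle, which is a ring.

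Now $w$ is a handle of $\Gout$, and the induction hypothesis applies to $\Gout$ and $\Gin$. Integrality of $w$ in $G$ follows from Lemma \ref{lem:replace}. On a cycle of $\Gout$, the neighbors of $w_A$ must be $a$ and $b$, and $w_A$ can be replaced by the interior of any induced $a$--$b$ path through $A$. By the statement for $\Gin$, these paths cover $A$. This gives the required cycles.
\end{proof}

\subsection*{Nonnormal complexes}

The complexes in the first three parts of the next lemma lie within the range of the computations in \cite{BSn,Sul}. We give direct proofs.

\begin{lemma}\label{lem:obs}
The following binary complexes are not normal.
\begin{enumerate}
\item[(K)] A complex on four vertices with all six edges and at most one triangle.
\item[(O)] A complex on $\{a,b,1,2,3,4\}$ that contains $14$, $a12$, $a23$, $a34$, $b12$, $b23$, $b34$, and none of $ab$, $13$, $24$.
\item[(M)] A complex on $\{v,p,s,q,q'\}$ that contains $vp$, $vs$, $vqq'$, $psq$, $psq'$, but neither $vps$ nor any four-element set containing $v$.
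\item[(B)] The band with facets $\{i-1,i,i+1\}$, $i\in\mathbb Z/n\mathbb Z$, for $n\ge5$.
\item[(T)] The complex $[1234][3456][1256]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equations between variables are read modulo $2$. In the first three cases we put the value $1/2$ on every solution of the stated equations. The hypotheses then make all margins integral.

(K) Assume that no triangle other than $234$ is present, and take $x_4=x_2+x_3$. All edge margins equal $1$. An integer table would give four vectors in $\{\pm1\}^4$ orthogonal to each other and to $(1,1,1,1)$.

(O) Take $x_1=x_2+x_a$ and $x_4=x_3+x_b$. The margins force both equations, so we can regard a solution as a table on $\{a,b,2,3\}$. The margins $a23$, $b23$, $b12$, $a34$ say that all its three-way margins equal $1$. If it is integral, then $x_a+x_b+x_2+x_3=x_1+x_4$ is constant on its support. But the $14$-margin is uniform.

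(M) Take $x_p+x_s=x_qx_{q'}$. In any table with these margins, $x_p\ne x_s$ implies $x_q=x_{q'}=1$, and both events have count $2$. So the equation is forced. In the slice $x_v=0$, the events $x_p=1$, $x_s=1$ and $x_qx_{q'}=1$ have counts $2$, $2$ and $1$. For an integer table this contradicts the equation.

(B) For $n=5$ this is (M), with cyclic order $p,q,v,q',s$. For $n>5$, impose $x_2=x_1+x_3$ through the margin $123$. The margins $012$ and $234$ become relabelings of $013$ and $134$, and we obtain the band on $n-1$ vertices.

(T) This is the model of $4\times4\times4$ tables with all two-way margins, which is not normal \cite{OH}.
\end{proof}

From here until the proof of Theorem \ref{thm:main}, the graph $G$ is \emph{binary and normal}.

Let $H$ be a cycle and $Z$ a connected set disjoint from it. The \emph{attachments} of $Z$ are the vertices of $N(Z)\cap H$. They cut $H$ into paths, called \emph{sectors}. An edge of $H$ is \emph{filled} if its ends have a common neighbor in $Z$.

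\begin{lemma}\label{lem:wheel}
Let $H$ be a cycle.
\begin{enumerate}
\item If $Z$ has at least three attachments, then all unfilled edges lie in one sector.
\item No two nonadjacent vertices are both complete to the same four consecutive vertices of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, remove from $H$ unfilled edges of two different sectors and any edge of a third. Contracting $Z$ and the three remaining paths gives (K). If (2) fails, contracting $H$ onto the four vertices gives (O).
\end{proof}

\subsection*{Thetas and zigzags}

Fix nonadjacent vertices $a,b$, and let $\Gamma$ be the graph induced on their common neighbors. It is chordal by Lemma \ref{lem:wheel}(2). A \emph{bridge} is a component of $G-\{a,b\}-\Gamma$. A \emph{strand} is the interior of an induced $a$--$b$ path. Either it is a single vertex of $\Gamma$, or it lies in a bridge, in which case we call it \emph{long}. Anticomplete strands $P,Q$ form a cycle $H(P,Q)$ with $a$ and $b$.

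Two strands are \emph{linked} if some path of $G-\{a,b\}$ joins them and has no interior vertex in $\Gamma$. A vertex $c\in\Gamma\setminus P$ is \emph{active} on a strand $P$ if it is linked to $P$ but not complete to $P$.

A \emph{theta} consists of three pairwise anticomplete strands. A \emph{zigzag} $(P,g,h,Q)$ consists of anticomplete strands $P,Q$ and adjacent vertices $g,h\in\Gamma$, where $g$ is complete to $P$ but not to $Q$, and $h$ is complete to $Q$ but not to $P$.

\begin{lemma}\label{lem:strands}
The following hold.
\begin{enumerate}
\item No two strands of a theta are linked.
\item If $c$ is active on $P$, then $c$ is complete to every strand not linked to $P$.
\item In a zigzag $(P,g,h,Q)$, the strand $P$ is linked to neither $h$ nor $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be the interior of a shortest path linking two strands of a theta $P,Q,R$, say $P$ and $Q$. For each of the three strands, at most one vertex of $Z$ has neighbors in it. On $H(P,R)$, the set $Z\cup Q$ attaches at $a$, at $b$ and in $P$. By Lemma \ref{lem:wheel} it fills one of the two $a$--$b$ paths entirely. A single vertex of $Z$ must do this, and that vertex lies in $\Gamma$, a contradiction.

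(2) Let $Q$ be a strand not linked to $P$. By (1), $c$ has a neighbor in $P\cup Q$. Apply Lemma \ref{lem:wheel} to $\{c\}$ and $H(P,Q)$.

(3) Suppose first that $h$ has a neighbor in $P$. By Lemma \ref{lem:wheel} and the symmetry between $a$ and $b$, we may assume that $h$ fills the edge $at$ of $H(P,Q)$ with $t\in P$. Remove from this cycle the edge $at$, an edge on the side of $P$ not filled by $h$, and an edge on the side of $Q$ not filled by $g$. Contract the remaining paths through $a$, $t$, $b$ to $p$, $s$, $v$, respectively. With $q=h$ and $q'=g$ this gives (M). So $h$ is anticomplete to $P$, and likewise $g$ is anticomplete to $Q$.

Now suppose that $P$ is linked to $h$ or $Q$, and let $Z$ be the interior of a shortest such path. Only its first vertex $z$ has neighbors in $P$, and only its last vertex $z'$ has neighbors in $Q\cup\{h\}$. If $z'$ is not adjacent to $h$, then contracting $P\cup Z,g,h,Q$ to $1,2,3,4$ gives (O). So $z'$ is adjacent to $h$.

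By Lemma \ref{lem:wheel} for $Z\cup\{h\}$ and $H(P,Q)$, we may assume that $z$ fills the edge $at$ with $t\in P$. Consider $Z$ and the cycle $H(P,\{h\})$. Its attachments include $t,a,h$. The edge from $P$ to $b$ is unfilled, since $z\notin\Gamma$. So $ah$ is filled, necessarily by $z'$. Then $hb$ is unfilled, since $z'\notin\Gamma$. The two edges at $b$ therefore lie in one sector, so $b\notin N(Z)$. Now
\[
v=b,\qquad p=\{a\}\cup Q,\qquad s=P\cup Z,\qquad q=h,\qquad q'=g
\]
gives (M).
\end{proof}

\begin{prop}\label{prop:polar}
Let $G$ be irreducible with $k$ vertices, and assume $(*_{k-1})$. If there is a theta or a zigzag between $a$ and $b$, then $G$ is the suspension of $\Gamma$.
\end{prop}

\begin{proof}
Suppose that there is a bridge. We reach a contradiction in three steps.

\smallskip\noindent\emph{Step 1: every bridge $D$ has two nonadjacent neighbors in $\Gamma$.}
Suppose that $C=N(D)\cap\Gamma$ is a clique, and let $A=V\setminus(D\cup C\cup\{a,b\})$. Any two strands meeting $D\cup C$ are linked. So two strands of a theta lie in $A$. For a zigzag we may assume $Q\subseteq A$, and then $P\subseteq A$ or $h\in A$. In both cases $|A|\ge2$. Since $G$ is an atom, both $A$ and $D$ contain strands, and so $|D|\geq 2$. Neither set is an ear, so $C$ is complete to neither.

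Let $Y$ be $A$ or $D$. We claim that some strand in $Y$ is not complete to $C$. Add to $G[Y\cup\{a,b\}]$ a handle $w$ adjacent to $a$ and $b$. The resulting graph $F$ is a smaller minor of $G$. Let $F_0$ be a maximal induced atom of $F$ that contains a cycle through $w$. Adding to an atom an induced path between two of its nonadjacent vertices gives an atom. Hence each component of $F-F_0$ has a clique as its neighborhood in $F$. By Lemma \ref{lem:handle}, every vertex of $F_0\cap Y$ lies on a strand. If all strands in $Y$ were complete to $C$, each component of $F-F_0$ would thus be cut off by a clique in $G$. So $F=F_0$ and $C$ is complete to $Y$. This proves the claim.

We therefore have $h,g\in C$ and strands $P\subseteq D$, $Q\subseteq A$ such that $h$ is not complete to $P$ and $g$ is not complete to $Q$. Both vertices are linked to $P$, and $Q$ is not. By Lemma \ref{lem:strands}(2), $h$ is complete to $Q$ and $g$ is complete to $P$. The zigzag $(P,g,h,Q)$ contradicts Lemma \ref{lem:strands}(3).

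\smallskip\noindent\emph{Step 2: $\Gamma$ is the union of cliques $U\cup X$ and $U\cup X'$, with $X$ anticomplete to $X'$.}
Let $c,c'\in\Gamma$ be nonadjacent neighbors of a bridge. They are linked, so by Lemma \ref{lem:strands}(1) every other vertex of $\Gamma$ is adjacent to one of them. Let $U$ consist of the vertices of $\Gamma$ adjacent to both. It is a clique, because $\Gamma$ is chordal. Let $X$ consist of $c$ and its remaining neighbors in $\Gamma$, and define $X'$ similarly. An edge $xx'$ between $X$ and $X'$ would give a zigzag $(c,x,x',c')$. A nonedge $ux$ between $U$ and $X$ would give a zigzag $(c',u,c,x)$, and similarly for $X'$. These contradict Lemma \ref{lem:strands}(3).

So $U$ is the set of universal vertices of $\Gamma$, and $X,X'$ are the components of $\Gamma-U$. This description does not depend on $c,c'$. By Step 1, every bridge has neighbors in both $X$ and $X'$. Any vertex of $X$ with a neighbor in a bridge can therefore play the role of $c$, and is adjacent to the rest of $X$. If $X$ were not a clique, its vertices with a nonneighbor in $X$ would form an ear. The same holds for $X'$.

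\smallskip\noindent\emph{Step 3.}
By Step 2, the given theta or zigzag does not lie in $\Gamma$. So we may assume that its strand $P$ lies in a bridge $D$. By Step 1 and Lemma \ref{lem:wheel}(2), some $c\in X\cup X'$ is active on $P$. We claim that there are strands $Q,R$ not linked to $P$, and a vertex $g\in\Gamma$ complete to $P$ and $R$ but not to $Q$.

For a zigzag $(P,g,h,Q)$, take $R=\{h\}$. For a theta $P,Q,R$, the vertex $c$ is complete to $Q$ and $R$. Its neighbors in $\Gamma$ form a clique, so one of these strands, say $Q$, is long. As before, some $g$ is active on $Q$, and $g$ is complete to $P$ and $R$. This proves the claim.

By Lemma \ref{lem:strands}(2), $c$ is complete to $Q$ and $R$. If $c$ and $g$ are adjacent, the zigzag $(P,g,c,Q)$ contradicts Lemma \ref{lem:strands}(3). Otherwise, contracting $D,g,R,c$ to $1,2,3,4$ gives (O).
\end{proof}

\subsection*{Graphs without thetas and zigzags}

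In the next three lemmas and Proposition \ref{prop:circle}, assume that $G$ is irreducible and has no theta or zigzag between any two vertices. A connected set with exactly two attachments on a cycle, these being nonadjacent, would give a theta. So Lemma \ref{lem:wheel}(1) now applies whenever the attachments do not form a clique.

A \emph{minimal separator} is a set $S$ that is the neighborhood of at least two components of $G-S$. The next lemma also follows from the description of graphs without an induced $K_{2,3}$ minor in \cite{Bous}.

\begin{lemma}\label{lem:sep}
No minimal separator contains three pairwise nonadjacent vertices.
\end{lemma}

\begin{proof}
Let $s_1,s_2,s_3$ be such vertices. Choose anticomplete connected sets $A,B$, each having all three as neighbors, with $A$ minimal. Take any induced $s_1$--$s_2$ paths with interiors $P\subseteq A$ and $Q\subseteq B$. Let $Z_A\subseteq A$ and $Z_B\subseteq B$ be the interiors of shortest paths from $s_3$ to $P$ and to $Q$.

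The set $\{s_3\}\cup Z_A\cup Z_B$ attaches to both $P$ and $Q$. So it fills both edges at $s_1$ or both edges at $s_2$, say at $s_1$. Its only vertex $z$ with a neighbor in $P$ is then adjacent to $s_1$, and hence $z\ne s_3$. This shows that no $s_i$ has a neighbor on an induced path through $A$ between the other two.

By minimality of $A$, the vertex $s_2$ has no neighbor in $Z_A$. So an induced $s_2$--$s_3$ path through $P\cup Z_A$ contains $z$, a neighbor of $s_1$. This is a contradiction.
\end{proof}

Suppose that the neighbors of $z\notin H$ on a cycle $H$ form a path that has at least three vertices and omits a vertex of $H$. Replacing the interior of this path by $z$ gives another cycle. We call this operation a \emph{move}. Cycles are \emph{equivalent} if they are related by moves and their inverses.

\begin{lemma}\label{lem:moves}
All cycles of $G$ are equivalent.
\end{lemma}

\begin{proof}
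\emph{Step 1.} Let $H=p\,h_1\cdots h_m$ and $H'=p\,h'_1\cdots h'_n$ be distinct cycles, where $h_1=h'_1$ and $h_m,h'_n$ are equal or adjacent. We show that they are equivalent.

Put $h_{m+1}=p$, and let $h_1,\dots,h_j$ be the longest common initial segment. Follow $H'$ from $h'_{j+1}$ to the first vertex $z$ with a neighbor $h_l$, $l\ge j+2$, and take $l$ largest. The path $Z$ so traversed is disjoint from $H$. Its attachments $h_j,h_l$ are nonadjacent unless $j=1$ and $l=m+1$, and in that case $z=h'_n$ has the third attachment $h_m$. The edge $ph_1$ is unfilled, so all edges of $h_j\cdots h_l$ are filled. In particular, $z$ is adjacent to $h_{j+1},\dots,h_l$.

Let $H''$ be the cycle obtained from $H$ by replacing $h_{j+1},\dots,h_{l-1}$ with $Z$. If $Z=\{z\}$, this is a move. Otherwise, Lemma \ref{lem:wheel} for $\{h_{j+1}\}$ and $H''$ shows that $h_{j+1}$ is complete to $Z$. The move on $H''$ that inserts $h_{j+1}$ gives $H$ if $l=j+2$. If $l>j+2$, it gives the same cycle as the move on $H$ that inserts $z$. So $H''$ is equivalent to $H$. Either $H''=H'$, or $H''$ ends in $h_m$ and shares a longer initial segment with $H'$. Induction finishes this step.

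\smallskip\noindent\emph{Step 2.} Let $D$ be a component of $G-N[p]$. We show that all cycles through $p$ that meet $D$ are equivalent.

Each such cycle contains a nonadjacent pair of the minimal separator $N(D)$, namely the two neighbors of $p$, and every nonadjacent pair of $N(D)$ occurs in this way. If the pairs of two cycles intersect, then Lemma \ref{lem:sep} and Step 1 apply. Two disjoint nonadjacent pairs are both met by a third, unless they induce a four-cycle. In that case $D$ would fill three edges of the four-cycle, which together with $p$ gives (O).

\smallskip\noindent\emph{Step 3.} Let $G^+$ be an edge-minimal chordal graph on $V$ containing $G$, and let $\Omega$ be a maximal clique of $G^+$. By a theorem of Bouchitt\'e and Todinca \cite{BT}, each nonedge of $G$ in $\Omega$ lies in $N(D)$ for some component $D$ of $G-\Omega$, and each such $N(D)$ is a minimal separator. So every nonedge in $\Omega$ lies on a cycle. By Step 2 it determines one equivalence class.

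Consider nonedges $pq$ and $pq'$ in $\Omega$. If $q,q'$ are adjacent, the two classes agree by Step 2. If not, Lemma \ref{lem:sep} shows that the three nonedges on $p,q,q'$ belong to three different components, each anticomplete to the third vertex. So one cycle passes through $p,q,q'$, and again the classes agree. Two disjoint nonedges in $\Omega$ are both met by a third, or else induce a four-cycle. Thus all nonedges in $\Omega$ have the same class.

Adjacent cliques in a clique tree of $G^+$ intersect in a cutset of $G$, which contains a nonedge. So this class is the same for all $\Omega$. Finally, every cycle of $G$ has a chord in $G^+$.
\end{proof}

We next show that $G$ is a normal Helly circular-arc graph in the sense of \cite{LSS}, where ``normal'' has an unrelated meaning. We use a result of Januszkiewicz and \'Swi\k{a}tkowski \cite[Proposition 1.4]{JS}, applied for all values of their parameter $k$: a simply connected simplicial complex whose vertex links are clique complexes of chordal graphs is itself the clique complex of a chordal graph. Chordal covers of graphs are also studied in \cite{AKK}.

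\begin{lemma}\label{lem:arcs}
No vertex of $G$ is complete to a cycle. Moreover, $G$ is the intersection graph of closed arcs with distinct endpoints on a circle, such that every clique has a common point and no three or fewer arcs cover the circle. Either $G$ is a ring, or every point lies in at least two arcs.
\end{lemma}

\begin{proof}
Call a vertex complete to a cycle a \emph{center} of it. Consider a move from $H(P,Q)$ to $H(\{z\},Q)$. A center $c$ of the second cycle is complete to $P$, since otherwise $(P,z,c,Q)$ is a zigzag. A center $c$ of the first is adjacent to $z$. This follows from Lemma \ref{lem:wheel}(2) if $|P|\ge2$, and if $P=\{h\}$ it holds because otherwise $(z,h,c,Q)$ is a zigzag. By Lemma \ref{lem:moves}, all cycles have the same centers. Every vertex lies on a cycle, so there are no centers. In other words, all neighborhoods are chordal.

Let $\Delta$ be the clique complex of $G$. Its first homology group is generated by cycles, and moves preserve homology classes up to sign. So this group is cyclic.

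The fundamental group of $\Delta$ is free. Indeed, if $v$ lies in a triangle, choose a simplicial vertex $u$ in a component of $N(v)$ with at least two vertices. The edge $uv$ lies in a unique maximal clique, of size at least three. Deleting it is a collapse, and it keeps all neighborhoods chordal. By repeating this, $\Delta$ collapses to a graph.

The graph $\widetilde G$ of the universal cover is chordal by \cite{JS}, whereas $G$ is not. So the fundamental group is $\mathbb Z$, and $\widetilde G$ has two ends. Each cycle of $G$ lifts to induced paths running from one end to the other, and these paths cover $\widetilde G$. A clique meets such a path in consecutive vertices. Hence deleting a clique from $\widetilde G$ leaves at most two components, each infinite.

By compactness, the locally finite chordal graph $\widetilde G$ has a clique tree. Different branches at a node $K$ give different components of $\widetilde G-K$. So the tree is a two-way infinite path $(K_i)_{i\in\mathbb Z}$. Its order is intrinsic: $j>i$ exactly when $K_j\setminus K_i$ lies in the component of $\widetilde G-K_i$ containing the positive end. A generator of the deck group therefore acts by a shift $i\mapsto i+m$.

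Represent a vertex lying in exactly $K_i,\dots,K_j$ by the interval $[i,j]$. Project to $\mathbb R/m\mathbb Z$, and lengthen the arcs slightly to separate their endpoints. This represents $G$. Cliques have common points because they lift to $\widetilde G$. A cover by at most three arcs would give a noncontractible closed walk of length at most three, which is impossible in $\Delta$. Finally, a point in only one arc lies between two consecutive maximal cliques that meet in one vertex, and then $G$ is a ring.
\end{proof}

\begin{prop}\label{prop:circle}
The graph $G$ is a ring or is $R_8$.
\end{prop}

\begin{proof}
Assume that every point lies in at least two arcs, and choose a minimal subfamily $\mathcal F$ with this property. The points in exactly two arcs of $\mathcal F$ form open intervals, which we call \emph{narrows}. The closed intervals between them are \emph{junctions}.

By minimality, each arc of $\mathcal F$ contains a narrow. So the arcs of $\mathcal F$ meeting a junction are those of the two neighboring narrows. There are three or four of them, and they have a common point. These triangles and tetrahedra are the maximal cliques of $G[\mathcal F]$. In a triangle, call the arc that contains both narrows the \emph{pivot}. A \emph{fan} is a maximal run of consecutive triangles with the same pivot, and its other vertices form a path. A \emph{block} is a fan or a tetrahedron.

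There are at most two tetrahedra. Otherwise keep three of them, and at every other junction contract each arc that ends with a different arc that begins. This gives (T).

There are also at most four blocks. To see this, at each narrow between blocks assign one of its two arcs to each block, a fan receiving its pivot. This is possible because consecutive fans have different pivots. In each tetrahedron contract the two arcs assigned to it, and in each fan contract the path to one edge. If there were $n\ge5$ blocks, the result would be (B).

The circle is covered by the pivots together with one arc from each narrow between two tetrahedra. If there is a tetrahedron, this uses at most three arcs. So there are no tetrahedra and exactly four fans. Their pivots form a cycle $x_1x_2x_3x_4$. The path of the $i$th fan joins $x_{i-1}$ to $x_{i+1}$. Its interior $W_i$ is nonempty, complete to $x_i$, and anticomplete to $x_{i+2}$ and to the other $W_j$.

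We claim that each $x_i\cap x_{i+1}$ has a point in no other arc of $G$. Suppose that this fails for $i=1$. The set $Z$ of other arcs meeting $x_1\cap x_2$ is then connected. It meets $W_1$ and $W_2$, and it is complete to $\{x_1,x_2\}$. Contract the disjoint sets
\begin{gather*}
v=Z\cup W_1\cup W_2,\qquad p=\{x_4\},\qquad s=\{x_3\},\\
q=\{x_1\}\cup W_4,\qquad q'=\{x_2\}\cup W_3.
\end{gather*}
The five faces required in (M) are present. The face $vps$ is absent because no vertex is complete to $x_1x_2x_3x_4$. The faces $pqq'$ and $sqq'$ are absent as well, so $v$ lies in no four-element face. This gives (M) and proves the claim.

Choose these four points. Every arc other than the $x_i$ lies between two consecutive chosen points. The arcs between the two points on $x_i$ form a set $A_i\supseteq W_i$ that is complete to $x_i$, with $N(A_i)=\{x_{i-1},x_i,x_{i+1}\}$. Since $G$ has no ear, each $A_i$ is a single vertex. Thus $G=R_8$.
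\end{proof}

We now return to arbitrary levels $r_v\ne3$ and assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Basic graphs are normal by Lemmas \ref{lem:ring} and \ref{lem:susp}. For part (2), it remains to deduce $(*_k)$ from $(*_{k-1})$. For binary graphs this follows from Propositions \ref{prop:polar} and \ref{prop:circle} and Lemma \ref{lem:susp}.

Let $G$ be any normal irreducible graph of weight $k$. Form $G^*$ by replacing each nonbinary vertex with \emph{twins}, two adjacent binary vertices with the same other neighbors. This amounts to lowering $r_v$ to $4$. So $G^*$ is a normal binary atom of weight $k$ with no universal vertex.

If $G^*$ has no ear, it is basic. The distinguished vertex of a ring, the vertices of $R_8$, and the added vertices of a suspension have no twins. So $G$ is a ring, is $R_8$, or is the suspension of a chordal graph, which is roundable by Lemma \ref{lem:susp}.

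Suppose that $G^*$ has an ear $A$. By Lemma \ref{lem:ear}, a twin of $a$ would lie in $C$ and be adjacent to $b$. So $a$ and $b$ have no twins, and a pair of twins can only be split between $A$ and $C$. Putting all split pairs into $C$ gives an ear of $G$, unless at most one vertex remains in $A$. Putting them all into $A$ gives an ear of $G$, unless $B$ is one vertex with neighborhood $\{a,b\}$. Since $G$ has no ear, both exceptions occur. Then $A\cup C$ is a clique, and it is complete to $\{a,b\}$ because $G^*$ is an atom. So $G$ is a ring with four maximal cliques. This proves $(*_k)$ for all $k$.

For part (1), if $G$ is normal then so are its minors $\Gout$ and $\Gin$. Conversely, suppose that both are normal, and take a real table on $G$ with integer margins. By Lemmas \ref{lem:ear} and \ref{lem:handle}, the new vertex of $\Gin$ is an integral handle. Lemma \ref{lem:replace} gives integer margins in the marginal cone of $\Gout$, and these are realized by an integer table. Its margin $u$ on $V\setminus A$ has the required clique margins, and the $S$-margin of $u$ extends to a real table on $A\cup S$ with the required margins.

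In each cell of $C$, regard this extension as a table on $\Gin$ by setting the new variable equal to $x_a$. Its margins are integral, and they determine its $\{a,b\}$-margin. By normality of $\Gin$ we may replace it with an integer table. Gluing these tables to $u$ along $S$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Let $N$ be the number of entries in the margins on maximal cliques. It bounds the number of cliques, and it does not increase on passing to a minor. First decompose $G$ into at most $|V|$ atoms \cite{Tar}. Deleting universal vertices and splitting along ears produce only atoms or the empty graph.

An ear can be found by trying all $a,b,C$ and all unions of at most two components of $G-\{a,b\}-C$. The weights of $\Gout$ and $\Gin$ are at least $5$ and sum to $\omega(V)+4$. So the number of splittings of each atom is at most its weight.

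It remains to recognize basic graphs. Rings are recognized by a circular-ones test \cite{BL}, after guessing the two cliques that meet in one vertex. For a suspension, we test whether the reduced row echelon basis of $L_\Gamma$ is totally unimodular. This takes polynomial time by Seymour's decomposition theorem \cite{Sch,Sey}.
\end{proof}

\section{Further Directions}

Theorem \ref{thm:main} describes the family (B3) by a condition that can be tested efficiently but is stated in terms of a matrix. The condition is a real restriction.

\begin{ex}
Every interval graph is roundable, for any $r$, because $L_\Gamma$ is the space of flows in the network of Lemma \ref{lem:ring}.

Now let $\Gamma$ be the binary triangle $123$ with a pendant edge at each vertex. Put the value $1/2$ on the four cells where $x_1+x_2+x_3$ is even and the pendant variables vanish. The margins on the pendant edges are integers. A rounding would have to select two of the four cells that differ in all of $x_1,x_2,x_3$, and no such pair exists. So the suspension of this chordal graph is not normal. \qed
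\end{ex}

\begin{pr}
List the minimal chordal graphs that are not roundable.
\end{pr}

Since normality is preserved by lowering levels, Theorem \ref{thm:main} also gives information about ternary variables. Replacing each $3$ by $2$ gives a necessary condition, and replacing it by $4$ gives a sufficient one. The theorem itself does not extend verbatim.

\begin{ex}
Let $G=K_{2,3}$, where one vertex $t$ of degree three is ternary and all other vertices are binary. This atom has no ear and no universal vertex, and it is not basic. Nevertheless it is normal.

Let $a$ be the other vertex of degree three. Given the margins, the $\{a,t\}$-margin is determined by its row $x_a=1$, a vector $y\in\mathbb R^3$ with a fixed integer sum. By Hoffman's circulation theorem \cite{Sch}, each of the three paths from $a$ to $t$ imposes integer bounds on sums of coordinates of $y$, and every integer $y$ within these bounds extends integrally along the path. With three coordinates of fixed sum, these are bounds on single coordinates. So any rounding of $y$ with the same sum works for all three paths. \qed
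\end{ex}

\begin{pr}
Find the additional reductions and basic graphs needed for ternary variables.
\end{pr}

Finally, Question \ref{ques:normal} remains open for complexes that are not clique complexes. Ears have a natural analogue there, in which the nonedge $ab$ is replaced by a minimal nonface on binary vertices. What is missing is a substitute for the analysis of induced cycles.

\begin{ques}
Can normality of an arbitrary hierarchical model be decided in time polynomial in the size of its margins?
\end{ques}

\end{document}
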